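\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\pf}{\noindent\textbf{Proof: }}
\renewcommand{\qed}{\hfill{$\square$}\medskip}
\newcommand{\be}{\begin{enumerate}}
\newcommand{\ee}{\end{enumerate}}
\newcommand{\topic}[1]{\par\medskip\noindent\emph{#1}\par\nopagebreak\smallskip}

\begin{document}

\title{A short proof of the combination theorem\\ for affine tree-free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Gamma$ be the fundamental group of a graph of groups whose vertex groups act affinely on $\Lambda$-trees. O~Rourke's combination theorem assembles compatible vertex actions into an affine action of $\Gamma$ on a $\Z\times\Lambda_0$-tree. For suitable cyclic edge groups it produces an essentially free action of $\Gamma$ from essentially free actions of the vertex groups.

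We give a short proof of both statements. The vertex trees are glued as they are given, by a single formula for the metric, and the result is completed to a tree only afterwards. Fulfilments are not needed, and essential freeness is checked on three points at a time.
\end{abstract}

\section{Introduction}

Combination theorems pass a property from the vertex groups of a graph of groups to its fundamental group. Well-known examples are those of Bestvina and Feighn \cite{BF} for hyperbolicity and of Dahmani \cite{Dahmani} for relative hyperbolicity. The property that concerns us here is that of acting freely and affinely on a $\Lambda$-tree.

Let $\Lambda$ be an ordered abelian group, $\Aut^+(\Lambda)$ its group of order-preserving automorphisms, and $\beta:\Gamma\to\Aut^+(\Lambda)$ a homomorphism. An action of $\Gamma$ on a $\Lambda$-metric space is \emph{$\beta$-affine} if $d(gx,gy)=\beta_gd(x,y)$ for all $g$, $x$ and $y$. The notion is due to Liousse \cite{Liousse} for $\R$-trees and to O~Rourke \cite{OR1} in general. A group with a free affine action without inversions on some $\Lambda$-tree is called \emph{affine tree-free}, or ATF. Direct sums of ordered groups will always be ordered lexicographically.

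Bass \cite{Bass} showed how to assemble isometric actions of vertex groups on $\Lambda_0$-trees into an action on a $\Z\times\Lambda_0$-tree, provided that translation lengths agree across each edge. Martino and O~Rourke \cite{MOR} obtained such agreement by rescaling the vertex trees, but around a circuit this may be impossible. In \cite{OR2} O~Rourke showed that in an affine action the stable letters can absorb the discrepancy. His combination theorem has two parts. The first \cite[Theorem 2.3]{OR2} glues arbitrary compatible affine actions. The second \cite[Theorem 3.14]{OR2} shows that the groups admitting \emph{essentially free} affine actions, a subclass of the ATF groups, are closed under suitable combinations over cyclic subgroups. Here is a typical case.

\begin{theorem}[{\cite[Theorem 1.1]{OR2}}]\label{hnn}
Let $a$ and $b$ be elements of a free group $F$, neither of them a proper power, such that $a$ is not conjugate to $b^{-1}$. Then $\langle F,t\mid tat^{-1}=b\rangle$ has a free affine action on a $\Z\times\Q$-tree.
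\end{theorem}

We prove both parts in full generality (Theorems~\ref{glue} and~\ref{main} below), together with Theorem~\ref{hnn}. The only earlier proof that we know of is the original one. It rests on a theorem of Bass \cite[2.2(b)]{Bass} that glues trees over a common ordered group along ends of full type. The vertex actions must therefore first be enlarged, by base change and then by fulfilment \cite[Appendix E1]{Bass}, and essential freeness must be followed through each enlargement.

We glue first and enlarge afterwards. In \S2 we write down a metric on the disjoint union of the translates of the vertex trees, with no assumption on the type of the ends. On any finite set this metric agrees with that of a tree obtained by gluing at points. It is therefore $0$-hyperbolic and spans a tree, and the formula makes it evident that the action is affine. This replaces Bass's gluing theorem, the two enlargements and the local-to-global argument of \cite[Lemma 2.2]{OR2}.

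In \S3 we turn to essentially free actions. Essential hyperbolicity of $g$ can be read off from three points $g^{-1}x,x,gx$, so the new points of the spanned tree never have to be examined. The ends along which to glue are found by two-colouring a graph. When the ordered groups have to be extended, one application of Robinson's consistency theorem puts them in an ordered field, in place of the finite rank reduction and ultraproduct of \cite[Proposition 3.9]{OR2}. This last step is not needed for Theorems~\ref{hnn} and~\ref{glue}.

No result of \cite{OR2} is used, but several ideas are taken from there and from earlier work. The plan of placing a vertex tree over each vertex of the Bass-Serre tree, and the formula for the distance between points of adjacent trees, are due to Bass, and in affine form to O~Rourke. Our way of matching translation lengths is that of \cite{MOR,OR2}. That edges with conjugate groups form paths and circuits is observed in \cite[Lemma 3.13]{OR2}. Gluing at points is standard; see Guirardel \cite[\S4]{Guirardel} for this and for gluing along closed subtrees.

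\section{Gluing $\Lambda$-trees over a graph of groups}

We use two standard facts from Chiswell's book \cite{Chiswell}.

\be
\item[(T1)] The one-point union of two $\Lambda$-trees is a $\Lambda$-tree \cite[Lemma 2.1.13]{Chiswell}.
\item[(T2)] Let $W$ be a $0$-hyperbolic $\Lambda$-metric space whose Gromov products lie in $\Lambda$. Then $W$ spans a $\Lambda$-tree $\hat W$, its \emph{hull}, such that every isometric embedding of $W$ in a $\Lambda$-tree extends uniquely to $\hat W$ \cite[Theorem 2.4.4]{Chiswell}.
\ee

The hypothesis of (T2) involves only four points at a time, and it is satisfied by a tree over any subgroup of $\Lambda$. A $\beta$-affine action on $W$ extends to one on $\hat W$: apply (T2) to the isometric embeddings $g:(W,d)\to(\hat W,\beta_g^{-1}d)$, and use uniqueness for the group law (compare \cite{OR1}).

\topic{Anchors}

By an \emph{anchor} of a tree we mean a point or an open end; a closed end is identified with its terminal point. For an anchor $\epsilon$ we write $[x,\epsilon\rangle$ for the segment or ray from $x$ to $\epsilon$. For fixed $\epsilon$, any finitely many of these sets have a point in common. An \emph{end map} towards $\epsilon$ is a function $\delta$ such that
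\[\delta(z)-\delta(x)=d(x,z)\qquad\text{whenever } z\in[x,\epsilon\rangle.\]
Such maps exist: see \cite[1.4]{Bass} for an end, and take $\delta=-d(\,\cdot\,,\epsilon)$ for a point.

A point $p$ lies \emph{between} the anchors $\epsilon$ and $\epsilon'$ if $[p,\epsilon\rangle\cap[p,\epsilon'\rangle=\{p\}$. In that case $p\in[z,z']$ for all $z\in[p,\epsilon\rangle$ and $z'\in[p,\epsilon'\rangle$. There is such a $p$ unless $\epsilon$ and $\epsilon'$ are the same open end. Indeed, if one of the anchors is a point we take that point, and otherwise we take any point of the line joining the two ends.

\topic{The metric}

Edges of graphs are oriented; the edge $f$ has origin $\partial f$ and reverse $\bar f$. Let $T$ be a simplicial tree, and let $W$ be a disjoint union of \emph{pieces} $W_w$, one for each vertex $w$ of $T$, each of which is a tree over some subgroup of $\Lambda$. For each edge $f$ of $T$ let an anchor $\epsilon_f$ of $W_{\partial f}$ be given, no open end being used twice.

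Suppose that $\rho(x,y)=\rho(y,x)\in\Lambda$ is defined whenever $x$ and $y$ lie in the same piece or in adjacent pieces. We require that $\rho$ be the given metric on each piece, that it be positive between adjacent pieces, and that
\begin{equation}\label{local}
\rho(x,y)=\rho(x,z)+\rho(z,y)\qquad(x\in W_{\partial f},\ y\in W_{\partial\bar f},\ z\in[x,\epsilon_f\rangle).
\end{equation}
Given $x,y\in W$, let $f_1,\ldots,f_n$ be the reduced path in $T$ from the piece of $x$ to that of $y$. For $0<i<n$ choose a point $p_i$ between $\epsilon_{\bar f_i}$ and $\epsilon_{f_{i+1}}$, and put
\begin{equation}\label{metric}
d(x,y)=\rho(x,p_1)+\rho(p_1,p_2)+\cdots+\rho(p_{n-1},y).
\end{equation}
For $n\leq1$ this is to be read as $d(x,y)=\rho(x,y)$.

\begin{lemma}\label{key}
The sum \eqref{metric} does not depend on the choice of the $p_i$, and it defines a metric on $W$ that satisfies the hypothesis of {\rm(T2)}.
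\end{lemma}

\pf
Consider finitely many sums of the form \eqref{metric}. Let $Z$ be the finite set of points occurring in them, and $S$ a finite subtree of $T$ whose pieces cover $Z$. For each edge $f$ of $S$ choose $z_f\in W_{\partial f}$ lying in $[x,\epsilon_f\rangle$ for every $x\in Z\cap W_{\partial f}$. Take the hulls of the pieces over $S$, and for each pair $\{f,\bar f\}$ of edges of $S$ join $z_f$ to $z_{\bar f}$ by a segment of length $\rho(z_f,z_{\bar f})$. By (T1) the result is a $\Lambda$-tree $(W',d')$.

If $x\in Z\cap W_{\partial f}$ and $y\in Z\cap W_{\partial\bar f}$, two applications of \eqref{local} give
\[d'(x,y)=\rho(x,z_f)+\rho(z_f,z_{\bar f})+\rho(z_{\bar f},y)=\rho(x,y).\]
So every term of our sums is a $d'$-distance. Moreover, in the notation of \eqref{metric}, the segment of $W'$ from $x$ to $y$ runs in turn through the segments $[z_{\bar f_i},z_{f_{i+1}}]$. The $i$th of these contains $p_i$, because $z_{\bar f_i}\in[p_i,\epsilon_{\bar f_i}\rangle$ and $z_{f_{i+1}}\in[p_i,\epsilon_{f_{i+1}}\rangle$. Hence each of our sums equals the $d'$-distance between its endpoints.

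Applied to two sums with the same endpoints, this shows that $d$ is well defined. Applied to sums for all pairs from a finite set, it shows that $d$ agrees on that set with the metric of a $\Lambda$-tree.\qed

\topic{The graph of groups}

From now on $\Gamma$ is the fundamental group of a graph of groups on a connected graph $Y$, not necessarily finite, with maximal subtree $Y_0$. The vertex groups are $G_v$, the edge groups are $G_e=G_{\bar e}$, and the embeddings are $\alpha_e:G_e\to G_{\partial e}$. Thus $\Gamma$ is generated by the $G_v$ and elements $g_e$, subject to
\[g_e\alpha_e(s)g_e^{-1}=g_{\bar e}\alpha_{\bar e}(s)g_{\bar e}^{-1}\qquad(s\in G_e),\]
and to $g_e=1$ for the edges of $Y_0$ and for one edge of every other pair $\{e,\bar e\}$. We identify $s$ with the displayed element of $\Gamma$, so that $sg_e=g_e\alpha_e(s)$. The Bass-Serre tree $T$ has vertices $\gamma\tilde v$ and edges $\gamma\tilde e$ ($\gamma\in\Gamma$), where $\tilde v$ has stabiliser $G_v$ and $\tilde e$ has stabiliser $G_e$. If $e$ runs from $v$ to $w$, then $\tilde e$ runs from $g_e\tilde v$ to $g_{\bar e}\tilde w$. See \cite{Serre}.

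Note that every order-preserving automorphism of $\Z\times\Lambda_0$ has the form $(m,\lambda)\mapsto(m,\theta\lambda+m\mu)$, with $\theta\in\Aut^+(\Lambda_0)$ and $\mu\in\Lambda_0$.

\begin{theorem}\label{glue}
Let $\Lambda=\Z\times\Lambda_0$. Take as data
\be
\item[{\rm(D1)}] a homomorphism $\beta:\Gamma\to\Aut^+(\Lambda)$, written $\beta_g(m,\lambda)=(m,\theta_g\lambda+m\mu_g)$;
\item[{\rm(D2)}] for each vertex $v$, a tree $(X_v,d_v)$ over a subgroup $\Lambda_v$ of $\Lambda_0$, on which $G_v$ acts with $d_v(gx,gy)=\theta_gd_v(x,y)$;
\item[{\rm(D3)}] for each edge $e$, an anchor $\epsilon_e$ of $X_{\partial e}$ and an end map $\delta_e$ towards it.
\ee
For $x\in X_{\partial e}$ and $y\in X_{\partial\bar e}$ put $\rho_e(x,y)=(1,-\theta_{g_e}\delta_e(x)-\theta_{g_{\bar e}}\delta_{\bar e}(y))$, and assume that
\be
\item[{\rm(G1)}] the stabiliser of $\epsilon_e$ in $G_{\partial e}$ is $\alpha_eG_e$;
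\item[{\rm(G2)}] open ends assigned to distinct edges with origin $v$ lie in distinct $G_v$-orbits;
\item[{\rm(G3)}] $\rho_e(\alpha_e(s)x,\alpha_{\bar e}(s)y)=\beta_s\rho_e(x,y)$ for all $s\in G_e$.
\ee
Then $\Gamma$ has a $\beta$-affine action on a $\Lambda$-tree $(X,d)$ that contains each $X_v$ $G_v$-equivariantly, with $d=(0,d_v)$ on $X_v$ and $d(g_ex,g_{\bar e}y)=\rho_e(x,y)$.

Suppose moreover that every $\Lambda_v$ equals $\Lambda_0$ and that every $\epsilon_e$ is an end of full type, meaning that its rays are isometric to $[0,\infty)_{\Lambda_0}$. Then the balls of radius $0\times\Lambda_0$ in $X$ are exactly the translates of the $X_v$, and collapsing them gives $T$.
\end{theorem}

\pf
Let $W=\coprod_v\Gamma\times_{G_v}X_v$. This $\Gamma$-set has one piece $\gamma X_v$ for each vertex $\gamma\tilde v$ of $T$. Give the edge $\gamma\tilde e$ the anchor $\gamma g_e\epsilon_e$, which is well defined by (G1). No open end is used twice. For if $\gamma g_e\epsilon_e=\gamma'g_{e'}\epsilon_{e'}$ is an open end, then $e$ and $e'$ have the same origin $v$, and $h=g_e^{-1}\gamma^{-1}\gamma'g_{e'}$ lies in $G_v$ and takes $\epsilon_{e'}$ to $\epsilon_e$. Now (G2) gives $e=e'$ and (G1) gives $h\in\alpha_eG_e$, so $\gamma^{-1}\gamma'\in G_e$.

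Define $\rho$ within pieces and between adjacent pieces by
\[\rho(\gamma x,\gamma x')=\beta_\gamma(0,d_v(x,x')),\qquad
\rho(\gamma g_ex,\gamma g_{\bar e}y)=\beta_\gamma\rho_e(x,y).\]
Here $\gamma$ is determined up to right multiplication by $G_v$ and by $G_e$ respectively, so $\rho$ is well defined by (D2) and (G3). It is symmetric since $\rho_{\bar e}(y,x)=\rho_e(x,y)$, and it has first coordinate $1$ between adjacent pieces. It satisfies \eqref{local} because
\[\rho_e(x,y)-\rho_e(z,y)=(0,\theta_{g_e}d_{\partial e}(x,z))=\rho(g_ex,g_ez)\qquad(z\in[x,\epsilon_e\rangle).\]
So Lemma~\ref{key} provides a metric $d$ on $W$. An element $\gamma$ carries a sum \eqref{metric} for $x,y$ to one for $\gamma x,\gamma y$, applying $\beta_\gamma$ to each term. The action on $W$ is therefore $\beta$-affine, and we take $X=\hat W$.

The first coordinate of $d$ on $W$ is the distance in $T$. For the last assertion it thus suffices to show that $X=W$, and for this it suffices that $[x,y]\subseteq W$ when $x$ and $y$ lie in the same piece or in adjacent pieces. The first case is clear, as the pieces are now trees over the convex subgroup $0\times\Lambda_0$. In the second, let $f$ be the edge from the piece of $x$ to that of $y$. By \eqref{local} the rays $[x,\epsilon_f\rangle$ and $[y,\epsilon_{\bar f}\rangle$ lie in $[x,y]$. Being of full type, they contain every point of $[x,y]$ whose distance from $x$ or from $y$ is in $0\times\Lambda_0$. There are no other points, since $d(x,y)$ has first coordinate $1$.\qed

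The full type case is \cite[Theorem 2.3]{OR2}, where the conclusion is expressed by saying that the action has the given data as its signature. To compare the hypotheses, note that (C1) and (C2) there are our (G1), fullness and (G2). Conditions (C3) and (C4) there say that the prescribed values of $\theta$ and $\mu$ respect the relations of $\Gamma$, which is (D1). Finally, since $\theta_s\theta_{g_e}=\theta_{g_e}\theta_{\alpha_e(s)}$, the second coordinate of (G3) reads
\[\theta_{g_e}\bigl[\theta_{\alpha_e(s)}\delta_e(x)-\delta_e(\alpha_e(s)x)\bigr]
+\theta_{g_{\bar e}}\bigl[\theta_{\alpha_{\bar e}(s)}\delta_{\bar e}(y)-\delta_{\bar e}(\alpha_{\bar e}(s)y)\bigr]=\mu_s,\]
which is (C5).

\section{Essentially free actions on $\Z\times\Lambda_0$-trees}

We need the following basic properties of a single isometry $u$ of a tree; see \cite[\S3.1]{Chiswell} and \cite[1.6]{Bass}.

\be
\item[(T3)] The length $\ell(u)=\max\{0,d(u^{-1}y,uy)-d(y,uy)\}$ is independent of $y$, and is positive exactly when $u$ is hyperbolic. In that case $u$ fixes just two ends, both open, namely the attracting and repelling ends $u^+$ and $u^-$ of its axis. An end map $\delta$ towards $u^\pm$ satisfies $\delta(ux)=\delta(x)\pm\ell(u)$.
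\ee

\subsection{Essentially hyperbolic automorphisms}

We recall the definitions from \cite{OR1,OR2}. Write $\lambda\ll\kappa$ if $k\lambda<\kappa$ for all $k\in\Z$, and $B\ll\kappa$ if this holds for every $\lambda$ in the set $B$. Let $g$ be a $\beta_g$-affine automorphism of a $\Lambda$-tree. It is \emph{hyperbolic} if $g^2$ fixes no point and there is no $y$ for which one of $gy$, $g^{-1}y$ lies strictly between $y$ and the other. Its axis $A_g=\{x:x\in[g^{-1}x,gx]\}$ is then a non-empty linear subtree whose orientation $g$ preserves. In an isometric coordinate $\iota:A_g\to\Lambda$ we therefore have $\iota(gx)=\beta_g\iota(x)+\nu_g$ for a constant $\nu_g$. One calls $g$ \emph{essentially hyperbolic} if in addition $(1-\beta_g)\Lambda\ll|\nu_g|$.

An action is \emph{essentially free} if every non-trivial element is essentially hyperbolic. Such an action is free and without inversions, and for isometric actions the converse holds.

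\begin{lemma}\label{three}
An affine automorphism $g$ of a $\Lambda$-tree is essentially hyperbolic if and only if there is a point $x$ such that
\begin{equation}\label{witness}
x\in[g^{-1}x,gx]\qquad\text{and}\qquad(1-\beta_g)\Lambda\ll d(x,gx).
\end{equation}
\end{lemma}

\pf
Let $C$ be the convex subgroup generated by $(1-\beta_g)\Lambda$. If $g$ is hyperbolic and $x\in A_g$, then $d(x,gx)=|\nu_g-(1-\beta_g)\iota(x)|$. So $(1-\beta_g)\Lambda\ll d(x,gx)$ and $(1-\beta_g)\Lambda\ll|\nu_g|$ both say that $\nu_g\notin C$.

It remains to see that \eqref{witness} makes $g$ hyperbolic. Identifying points whose distance lies in $C$ gives a $\Lambda/C$-tree, on which $g$ induces an isometry. Its length is positive, as one sees by computing it at $x$. By (T3) we then have $d(g^{-1}y,gy)>d(y,g^{\pm1}y)$ for every $y$, first modulo $C$ and hence in $\Lambda$. So $g$ is hyperbolic.\qed

\subsection{Embeddings in ordered fields}

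An ordered abelian group $\Lambda_0$ is \emph{regular} if $\Aut^+(\Lambda_0)$ is transitive on its positive elements. The additive group of an ordered field is regular, since we may multiply by any positive element.

We use two textbook results. The first is that the theory of non-zero divisible ordered abelian groups is complete \cite[\S3.1]{Marker}. The second is Robinson's consistency theorem \cite[\S2.2]{CK}: if consistent first-order theories in languages $L_1$ and $L_2$ imply the same complete theory in $L_1\cap L_2$, then their union has a model.

\begin{lemma}\label{field}
Every ordered abelian group $A$ is an ordered additive subgroup of an ordered field $K$ with the following property. There is a homomorphism $\sigma\mapsto\sigma'$ from $\Aut^+(A)$ to $\Aut^+(K,+)$ such that $\sigma'$ extends $\sigma$ and, for $a\in A$,
\[(1-\sigma)A\ll a\quad\Longrightarrow\quad(1-\sigma')K\ll a.\]
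\end{lemma}

\pf
If $A=0$ take $K=\Q$. Otherwise we may replace $A$ by $\Q\otimes A$, since each $\sigma$ extends uniquely and the relation $(1-\sigma)A\ll a$ persists. Let $\Sigma$ be the complete theory of the ordered group $A$ with a constant for each element and a function symbol for each $\sigma\in\Aut^+(A)$. The language common to $\Sigma$ and the theory of ordered fields is that of ordered groups, and both theories imply that of non-zero divisible ordered abelian groups. So some ordered field $K$ is a model of $\Sigma$. The constants embed $A$ in $K$ and the function symbols give the maps $\sigma'$. All the required properties are expressed by sentences of $\Sigma$, the last by the sentences $\forall x\,(k(x-\sigma x)<a)$ for $k\in\Z$.\qed

\subsection{Combinations over cyclic subgroups}

We first treat the case where suitable generators of the edge groups are given.

\begin{proposition}\label{oriented}
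Let each $G_v$ have an essentially free $\theta^v$-affine action on a $\Lambda_v$-tree $(X_v,d_v)$. Suppose that each non-trivial $G_e$ has a generator $s_e$, with $s_{\bar e}=s_e^{-1}$, such that the elements $u_e=\alpha_e(s_e)$ satisfy the following.
\be
\item[{\rm(i)}] $u_e$ lies in $\ker\theta^{\partial e}$ and generates its own centraliser in $G_{\partial e}$.
\item[{\rm(ii)}] If $e\neq e'$ have origin $v$, then $u_e$ and $u_{e'}$ are not conjugate in $G_v$.
\ee
Then $\Gamma$ has an essentially free affine action on a $\Z\times\Lambda_0$-tree for some $\Lambda_0$. If the $\Lambda_v$ are all equal to one regular group, that group may be taken as $\Lambda_0$.
\end{proposition}

\pf
We produce the data for Theorem~\ref{glue}.

\topic{The anchors}

If $G_e=1$ let $\epsilon_e$ be any point of $X_{\partial e}$; its stabiliser is trivial. Otherwise $u_e$ is a hyperbolic isometry, and we put $\epsilon_e=u_e^+$. Suppose that $hu_{e'}^+=u_e^+$, where $e$ and $e'$ have origin $v$ and $h\in G_v$. Then $u_e$ and $u'=hu_{e'}h^{-1}$ are isometries with the same attracting end. Each changes an end map towards it by a constant, so their commutator preserves that map. By (T3) the commutator is not hyperbolic, so it is trivial. Now (i) gives $\langle u'\rangle=\langle u_e\rangle$, and $u'=u_e$ because the attracting ends agree. Hence $e=e'$ by (ii), and $h\in\langle u_e\rangle$ by (i). This proves (G1) and (G2).

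\topic{The ordered group}

For $1\neq g\in G_v$ choose a point $x_g\in X_v$ as in Lemma~\ref{three}. We need a regular group $\Lambda_0$ containing every $\Lambda_v$, and extensions of the $\theta^v$ to homomorphisms $G_v\to\Aut^+(\Lambda_0)$ with the same kernels, such that
\begin{equation}\label{small}
(1-\theta^v_g)\Lambda_0\ll d_v(x_g,gx_g)\qquad(1\neq g\in G_v).
\end{equation}
If the $\Lambda_v$ are all equal and regular there is nothing to do. In general, order the vertices of $Y$, let $G_v$ act on $A=\bigoplus_w\Lambda_w$ by $\theta^v$ on $\Lambda_v$ and trivially on the other summands, and take $\Lambda_0=K$ from Lemma~\ref{field}. The trees $X_v$ are left as they are.

\topic{The dilation factors}

For $\eta\in\Aut^+(\Lambda_0)$ we may replace $\Lambda_v$, $d_v$ and $\theta^v$ by $\eta\Lambda_v$, $\eta d_v$ and $\eta\theta^v\eta^{-1}$. This preserves (G1), (G2) and \eqref{small}, and it applies $\eta$ to the lengths $\ell(u_e)$ with $\partial e=v$. Since $\Lambda_0$ is regular, by working outwards from a vertex of $Y_0$ we can arrange that $\ell(u_e)=\ell(u_{\bar e})$ for all edges $e$ of $Y_0$ with $G_e\neq1$. Each pair $\{e,\bar e\}$ outside $Y_0$ has one stable letter. By regularity again we can choose its image under $\theta$ in $\Aut^+(\Lambda_0)$ so that
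\begin{equation}\label{match}
\theta_{g_e}\ell(u_e)=\theta_{g_{\bar e}}\ell(u_{\bar e})\qquad\text{whenever }G_e\neq1;
\end{equation}
if $G_e=1$ any choice will do. These choices and the $\theta^v$ define a homomorphism $\theta:\Gamma\to\Aut^+(\Lambda_0)$, since both sides of each edge relation are sent to $1$. Put $\Lambda=\Z\times\Lambda_0$ and $\beta_g(m,\lambda)=(m,\theta_g\lambda)$, and choose any end maps $\delta_e$. By (T3) and \eqref{match},
\[\rho_e(u_ex,u_{\bar e}^{-1}y)=\rho_e(x,y)-\bigl(0,\theta_{g_e}\ell(u_e)-\theta_{g_{\bar e}}\ell(u_{\bar e})\bigr)=\rho_e(x,y).\]
As $\beta_{s_e}=1$, this is (G3) for $s_e$, and (G3) follows for all of $G_e$. Theorem~\ref{glue} now gives a $\beta$-affine action on the $\Lambda$-tree $X=\hat W$.

\topic{Essential freeness}

We verify \eqref{witness} for each $g\neq1$, noting that $(1-\beta_g)\Lambda=0\times(1-\theta_g)\Lambda_0$. If $x$ satisfies \eqref{witness} for $g$, then $\gamma x$ does so for $\gamma g\gamma^{-1}$. So if $g$ fixes a vertex of $T$ we may assume that $g\in G_v$, and then $x_g$ serves, by \eqref{small}.

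Otherwise $g$ translates along a line of $T$. Take a vertex $w$ of this line, and a point $x\in W_w$ between the anchors of the two edges of the line with origin $w$. Then $x$ may be used as one of the $p_i$ in the sum \eqref{metric} for $d(g^{-1}x,gx)$, so $x\in[g^{-1}x,gx]$. The first coordinate of $d(x,gx)$ is positive, so $0\times\Lambda_0\ll d(x,gx)$.\qed

The combination theorem for essentially free actions follows by choosing generators. In \cite{OR2} trivial edge groups are also required to be end stabilisers; we do not need this.

\begin{theorem}[{\cite[Theorem 3.14]{OR2}}]\label{main}
Let $\Gamma$ be the fundamental group of a graph of groups in which each vertex group $G_v$ has an essentially free $\theta^v$-affine action on a $\Lambda_v$-tree $X_v$. Suppose that for each edge $e$ with $G_e\neq1$, and with origin $v$ say,
\be
\item[{\rm(a)}] $\alpha_eG_e$ is cyclic, lies in $\ker\theta^v$, and is the stabiliser in $G_v$ of an end of $X_v$;
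\item[{\rm(b)}] no non-trivial element of $\alpha_eG_e$ is conjugate in $\Gamma$ to its inverse;
\item[{\rm(c)}] at most one other edge $e'$ with origin $v$ has $\alpha_{e'}G_{e'}$ conjugate to $\alpha_eG_e$ in $G_v$.
\ee
Then $\Gamma$ has an essentially free affine action on a $\Z\times\Lambda_0$-tree for some $\Lambda_0$. If the $\Lambda_v$ are all equal to one regular group, that group may be taken as $\Lambda_0$.
\end{theorem}

\pf
We consider only edges with $G_e\neq1$. A generator $u$ of $\alpha_eG_e$ is a hyperbolic isometry, so the end in (a) is $u^+$ or $u^-$. An element of $G_v$ that commutes with $u$ fixes both of these ends, and so lies in $\langle u\rangle$. Thus condition (i) of Proposition~\ref{oriented} holds for either choice of generator.

From each pair of distinct, mutually inverse conjugacy classes of $\Gamma$ select one, and call its elements positive. By (b), $G_e$ has exactly one positive generator $c_e=c_{\bar e}$. Form an auxiliary graph whose nodes are the oriented edges $e$. Join $e$ to $\bar e$ by a red line, and join $e$ to the edge $e'$ of (c), if there is one, by a blue line. No node meets two lines of the same colour, so every circuit has even length and the graph is bipartite. Put $s_e=c_e$ on one side of a bipartition and $s_e=c_e^{-1}$ on the other.

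The red lines give $s_{\bar e}=s_e^{-1}$. Suppose that $e\neq e'$ have origin $v$ and that $\alpha_e(s_e)$ and $\alpha_{e'}(s_{e'})$ are conjugate in $G_v$. Then $e$ and $e'$ are joined by a blue line, so exactly one of $s_e$ and $s_{e'}$ is positive. This is impossible, as they are conjugate in $\Gamma$. So (ii) holds, and Proposition~\ref{oriented} applies.\qed

\noindent\textbf{Proof of Theorem~\ref{hnn}: }
The group $F$ acts freely, isometrically and without inversions on the $\Q$-tree obtained from its Cayley tree by making each edge a copy of $[0,1]_\Q$, and $\Q$ is regular. Take $Y$ to be a single loop $e$ with $g_e=t$, $u_e=a$ and $u_{\bar e}=b^{-1}$. An element of a free group that is not a proper power generates its own centraliser, which gives (i), and (ii) is the hypothesis. Apply Proposition~\ref{oriented} with $\Lambda_0=\Q$.\qed

\end{document}
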